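\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak B}
\newcommand{\ptop}{\operatorname{p}}

\title[Talagrand compacta and 2DCP under CH]{Talagrand compacta, 2DCP,\\ and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kania and K\k{a}kol used Jensen's diamond to obtain a realisation of Talagrand's compactum in which disjoint non-metrisable closed subspaces are never homeomorphic, and which therefore fails the two-disjoint-copies property. We give a short proof of their theorem which involves no prediction, no coding, and no reflection of homeomorphisms. It adds one rule to Talagrand's recursion and needs only the Continuum Hypothesis, which answers one of their questions. It also gives more: a continuous map from a closed subspace of the resulting compactum \(T\) into \(T\) takes only finitely many values outside its fixed-point set. The construction, including Talagrand's successor step, is carried out in full.
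\end{abstract}

\maketitle

\section{Introduction}

A Tychonoff space \(X\) has the \emph{two-disjoint-copies property} (2DCP) when one can find non-empty compact sets \(X_0,X_1,\ldots\subseteq X\) such that two disjoint copies of \(X_{n+1}\) fit inside \(X_n\) for every \(n\). The condition goes back to K\k{a}kol and \'{S}liwa \cite{KS2018}, and was studied in its own right by K\k{a}kol, Kurka, and \'{S}liwa \cite{KKS2026}. Its interest comes from \(C_{\ptop}\)-theory: by a theorem of Banakh, K\k{a}kol, and \'{S}liwa \cite{BKS2018}, it provides \(C_{\ptop}(X)\) with a metrisable quotient of infinite dimension. For compact \(X\), a non-trivial convergent sequence or a copy of \(\beta\omega\) does the same. The spaces to be examined are thus the Efimov spaces, that is, the infinite compacta containing neither.

One such space was built by Talagrand \cite{Talagrand1980} under the Continuum Hypothesis (CH), and \cite[Problem~25]{KKS2026} asks whether it has 2DCP. His recursion leaves many choices open, so the question concerns its possible \emph{realisations}; we recall the definition in Section~\ref{sec:scheme}. Assuming \(\diamondsuit(S)\) for a stationary co-stationary \(S\subseteq\omega_1\), Kania and K\k{a}kol \cite{KK2026} found a realisation without a pair of disjoint homeomorphic non-metrisable closed subspaces, and hence without 2DCP. They asked whether CH is enough \cite[Problem~8.2]{KK2026}. Other Efimov spaces without 2DCP are known under \(\diamondsuit\); see \cite[Example~23]{KKS2026}. Among them is the recent compactum \(K\) of \cite{KK2026b}, for which \(C_{\ptop}(K)\) has no infinite-dimensional separable quotient, but for which Talagrand's conclusions are not established.

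Since \(\diamondsuit(S)\) implies CH, the following result contains the theorem of Kania and K\k{a}kol and answers their question.

\begin{maintheorem}\label{thm:A}
Assume CH. Talagrand's construction has a realisation whose final compactum \(T\) contains no pair of disjoint homeomorphic infinite closed subspaces. In particular, \(T\) fails 2DCP.
\end{maintheorem}

Being a realisation, \(T\) has the properties for which the construction was designed. They play no part in the proof of Theorem~\ref{thm:A}; for completeness we derive them in Section~\ref{sec:banach}.

\begin{maintheorem}[Talagrand]\label{thm:B}
If \(T\) is the final compactum of a realisation, then \(C(T)\) is a Grothendieck space, and \(\beta\omega\) does not embed into its dual unit ball with the weak-star topology. Hence \(T\) is an Efimov space.
\end{maintheorem}

What we actually prove is a statement about arbitrary continuous maps.

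\begin{maintheorem}\label{thm:C}
Assume CH. Talagrand's construction has a realisation whose final compactum \(T\) has the following property: if \(F\subseteq T\) is closed and \(f:F\to T\) is continuous, then the set \(\{f(s):s\in F,\ f(s)\neq s\}\) is finite.
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{thm:A} from Theorem~\ref{thm:C}]
A homeomorphism between disjoint closed subsets of \(T\) has no fixed point, so its range is finite. If \((X_n)\) witnessed 2DCP, then \(X_1\) would have at least \(2^m\) points for every \(m\), and \(X_0\) would contain two disjoint copies of this infinite compact set.
\end{proof}

The obstruction to continuity is the one used in \cite[Section~5]{KK2026}: a clopen set splits a sequence \((y_n)\) in a way in which no clopen set will ever split a companion sequence \((x_n)\). This kind of asymmetry is also familiar from Koszmider's spaces with few operators \cite{Koszmider2004}. The simplification lies in the order of the two actions. In \cite{KK2026}, a homeomorphism is reflected to a club of countable stages, coded, and guessed; then \((y_n)\) is split and a matching commitment about \((x_n)\) is created. However, Talagrand's bookkeeping makes a commitment about \((x_n)\) in any case: it fixes two sets of indices \(N_0,N_1\) whose points are never to be separated. We wait until this has happened, and split \((y_n)\) along a subset of \(N_0\) afterwards. This can be done arbitrarily late, so nothing has to be guessed.

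The new rule and the proof of Theorem~\ref{thm:C} are in Section~\ref{sec:construction}. Sections~\ref{sec:scheme} and~\ref{sec:successor} are a streamlined account of Talagrand's own induction, based on its description in \cite{KK2026}. No result of either paper is assumed.

\section{Talagrand's scheme in Boolean form}\label{sec:scheme}

We assume CH throughout. Measures are real Radon measures, ``almost all'' means all but finitely many, and \(\subseteq^*\) is inclusion modulo a finite set. The scheme comes from \cite{Talagrand1980}; we follow the formulation and the scheduling convention of \cite[Sections~2 and~4]{KK2026}.

One builds compacta \(K_\alpha\subseteq2^\alpha\), \(\omega\leqslant\alpha\leqslant\omega_1\), with \(K_\omega=2^\omega\), with inverse limits at limit stages, and with
\[
        K_{\alpha+1}=(Y_\alpha\times\{0\})\cup(Z_\alpha\times\{1\})
\]
for a closed cover \(\{Y_\alpha,Z_\alpha\}\) of \(K_\alpha\). The final compactum is \(T=K_{\omega_1}\). The coordinate projections between these spaces are onto, and \emph{we identify each clopen set with its preimages}. The clopen algebras \(\B_\alpha\) of the spaces \(K_\alpha\) then form an increasing chain with unions at limit stages. They are countable for \(\alpha<\omega_1\), and \(\B_{\alpha+1}\) is generated by \(\B_\alpha\) and \(c_\alpha=Z_\alpha\times\{1\}\).

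A \emph{label} is a pair \(p=(\theta,\gamma)\in[\omega,\omega_1)\times\omega_1\); put \(|p|=\max\{\theta,\gamma\}\). Fix a map \(\eta\) from \([\omega,\omega_1)\) to the labels which takes each value cofinally often and satisfies \(|\eta(\alpha)|\leqslant\alpha\). Once \(K_\theta\) is built, CH allows us to make two lists. First, enumerate all sequences of pairwise disjoint non-empty members of \(\B_\theta\) as \((U_n(\theta,\gamma))_n\), \(\gamma<\omega_1\), and put
\[
        V_n^\theta=U_n(\eta(\theta))\in\B_\theta .
\]
Secondly, enumerate as \((\nu_n^{(\theta,\gamma)})_n\), \(\gamma<\omega_1\), all sequences of measures on \(K_\theta\) satisfying
\begin{equation}\label{eq:admissible}
        \|\nu_n\|=|\nu_n|(V_n^\theta)=1,\qquad \|\nu_n^+\|\geqslant\tfrac12 .
\end{equation}
Countably many clopen subsets of \(T\) always lie in one \(\B_\beta\) with \(\beta<\omega_1\). Hence every sequence of pairwise disjoint non-empty clopen subsets of \(T\) equals \((V_n^\theta)_n\) for cofinally many \(\theta\).

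A \emph{lift} of \(\nu_n^p\) is a norm-one measure on some \(K_\alpha\) which projects onto \(\nu_n^p\). The system is a \emph{realisation of Talagrand's construction} if there are subsets \(I(\theta,\alpha)\), \(J(p,\alpha)\), \(N_0(p)\), \(N_1(p)\) of \(\omega\), for \(p=(\theta,\gamma)\) and \(|p|<\alpha<\omega_1\), such that the following hold.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.8em]
\item \(J(p,\alpha)\subseteq I(\theta,\alpha)\).
\item \(N_0(p)\) and \(N_1(p)\) are disjoint.
\item Each of them has infinite intersection with \(J(p,\alpha)\).
\item \(I(\theta,\alpha)\) and \(J(p,\alpha)\) are \(\subseteq^*\)-decreasing in \(\alpha\).
\item Given \(\xi\in[\theta,\alpha)\), for almost all \(n\in I(\theta,\alpha)\) the \(\xi\)-th coordinate of a point of \(V_n^\theta\) is determined by its projection to \(K_\theta\).
\item Any lifts \(\lambda_n\) of \(\nu_n^p\) to \(K_\alpha\) converge weak-star along \(J(p,\alpha)\).
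\item If \(\eta(\xi)=p\) and \(\lambda_n\) are lifts of \(\nu_n^p\) to \(K_{\xi+1}\), then \(\lambda_n(c_\xi)\geqslant1/6\) infinitely often and \(\lambda_n(c_\xi)=0\) infinitely often.
\end{enumerate}

It is convenient to eliminate the lifts. For \(p=(\theta,\gamma)\) and a clopen set \(C\), write
\[
        \nu_n^p[C]=\nu_n^p(C\cap V_n^\theta),\qquad
        |\nu_n^p|[C]=|\nu_n^p|(C\cap V_n^\theta);
\]
these numbers are \emph{defined} when \(C\cap V_n^\theta\in\B_\theta\). A lift \(\lambda\) of \(\nu_n^p\) is carried by \(V_n^\theta\), because \(|\lambda|(V_n^\theta)\geqslant|\nu_n^p|(V_n^\theta)=1\). Therefore
\begin{equation}\label{eq:lift}
        \lambda(C)=\nu_n^p[C]\quad\text{whenever both sides are defined.}
\end{equation}
We shall maintain (E) and (F) in the following form.
\begin{itemize}[leftmargin=2.8em]
\item[(E\('\))] If \(C\in\B_\alpha\), then \(C\cap V_n^\theta\in\B_\theta\) for almost all \(n\in I(\theta,\alpha)\).
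\item[(F\('\))] If \(C\in\B_\alpha\), then \(\nu_n^p[C]\) converges along \(J(p,\alpha)\).
\end{itemize}
Indeed, (E\('\)) with \(C=c_\xi\) gives (E). Condition (F\('\)) gives (F) by \eqref{eq:lift}, since indicators of clopen sets span a dense subspace of \(C(K_\alpha)\).

We shall define the index sets for \(|p|=\alpha\) as well. Call stage \(\alpha\) \emph{complete} if (A)--(D), (E\('\)), and (F\('\)) hold there for all labels with \(|p|\leqslant\alpha\). Two routine diagonalisations are needed.

\subsection*{New labels}
Suppose that these conditions hold at stage \(\alpha\) for \(|p|<\alpha\); for \(\alpha=\omega\) this is vacuous. Put \(I(\alpha,\alpha)=\omega\), which trivially satisfies (E\('\)). Let \(p=(\theta,\gamma)\) with \(|p|=\alpha\). As \(I(\theta,\alpha)\) is infinite and \(\B_\alpha\) is countable, some infinite \(J(p,\alpha)\subseteq I(\theta,\alpha)\) satisfies (F\('\)). Split it into two infinite sets \(N_0(p)\) and \(N_1(p)\). Stage \(\alpha\) is now complete.

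\subsection*{Limit stages}
Let \(\alpha>\omega\) be a countable limit ordinal, with all earlier stages complete, and fix \(\theta\in[\omega,\alpha)\). For \(p=(\theta,\gamma)\), \(\gamma<\alpha\), and \(e\in\{0,1\}\), conditions (C) and (D) give an infinite \(P_e(p)\subseteq N_e(p)\) almost contained in every earlier \(J(p,\beta)\), and so in every earlier \(I(\theta,\beta)\). List the sets \(P_e(p)\) as \((Q_i)_{i\in\omega}\) and the sets \(I(\theta,\beta)\) as \((I_i)_{i\in\omega}\), and put
\[
        I(\theta,\alpha)=\bigcup_{i\in\omega}(Q_i\cap I_0\cap\dots\cap I_i),\qquad
        J(p,\alpha)=(P_0(p)\cup P_1(p))\cap I(\theta,\alpha).
\]
Then \(Q_i\subseteq^*I(\theta,\alpha)\subseteq^*I_j\) for all \(i,j\), which yields (A)--(D). Conditions (E\('\)) and (F\('\)) are inherited, since \(\B_\alpha\) is the union of the earlier algebras.

\section{The successor step}\label{sec:successor}

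The next lemma is Talagrand's splitting step. We record that the indices at which the split takes place can be drawn from any infinite subset of \(I(\theta,\alpha)\).

\begin{lemma}\label{lem:step}
Let stage \(\alpha\) be complete, let \(\eta(\alpha)=p=(\theta,\gamma)\), and let \(L\subseteq I(\theta,\alpha)\) be infinite. One can define \(K_{\alpha+1}\) and the index sets at stage \(\alpha+1\) so that \textup{(A)--(D), (E\('\)), (F\('\))} hold for all labels \(q\) with \(|q|\leqslant\alpha\), and so that, for some infinite co-infinite set \(E\subseteq L\cap I(\theta,\alpha+1)\),
\begin{equation}\label{eq:split}
        \nu_n^p[c_\alpha]\text{ is defined and exceeds }\tfrac16\quad(n\in E),
        \qquad c_\alpha\cap V_n^\theta=\varnothing\quad(n\notin E).
\end{equation}
In particular, \textup{(G)} holds for \(\xi=\alpha\).
\end{lemma}

\begin{proof}
By \eqref{eq:admissible} and regularity, there are \(W_n\in\B_\theta\) with \(W_n\subseteq V_n^\theta\) and \(\nu_n^p(W_n)>1/3\). Shrink \(L\) so that it is co-infinite and the first of the limits
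\[
        \sigma(C)=\lim_{n\in L}|\nu_n^p|[C],\qquad
        \mu_q(C)=\lim_{n\in J(q,\alpha)}\nu_n^q[C]\quad(|q|\leqslant\alpha)
\]
exists for every \(C\in\B_\alpha\); the others exist by (F\('\)). These set functions are finitely additive and have variation at most one. Enumerate \(\B_\alpha\) as \((C_j)_{j\in\omega}\). Let \((q_k,e_k)_{k\in\omega}\) list every pair \((q,e)\) with \(|q|\leqslant\alpha\) and \(e\in\{0,1\}\) infinitely often, and let \(\theta_k\) be the first coordinate of \(q_k\).

We choose in turn a piece \(H_k\) of the new clopen set and a set \(A_k\in\B_\alpha\), with \(\sigma(A_k)<2^{-k}/12\), which all later pieces must avoid. At step \(k\), the set \(R_k=\bigcup_{j<k}A_j\) has \(\sigma(R_k)<1/6\). Take \(n_k\in L\), larger than the earlier \(n_j\), such that \(|\nu_{n_k}^p|[R_k]\) is defined and less than \(1/6\). Put
\[
        H_k=W_{n_k}\setminus R_k,\qquad S_k=H_0\cup\dots\cup H_k .
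\]
Then \(H_k\in\B_\theta\) and \(\nu_{n_k}^p(H_k)>1/6\). Next take \(m_k\in J(q_k,\alpha)\cap N_{e_k}(q_k)\), larger than the earlier \(m_j\), such that \(A_k=V_{m_k}^{\theta_k}\) has \(\sigma(A_k)<2^{-k}/12\) and
\begin{equation}\label{eq:approx}
        \nu_{m_k}^{q_k}[C_j\cap S_k]\text{ is defined and within }2^{-k}\text{ of }\mu_{q_k}(C_j\cap S_k)
        \qquad(j\leqslant k).
\end{equation}
Almost every member of \(J(q_k,\alpha)\) meets these two demands, the first because the sets \(V_m^{\theta_k}\), \(m\in\omega\), are pairwise disjoint. So the choice is possible by (C).

Now let
\[
        Z_\alpha=\overline{\bigcup_kH_k},\qquad
        Y_\alpha=\overline{K_\alpha\setminus Z_\alpha},\qquad
        E=\{n_k:k\in\omega\},
\]
with closures taken in \(K_\alpha\). If \(D\in\B_\alpha\) misses \(H_j\) for all \(j>k\), then \(D\cap Z_\alpha=D\cap S_k\) and \(D\cap Y_\alpha=D\setminus S_k\), so that \(D\cap c_\alpha=D\cap S_k\). Taking \(D=V_n^\theta\), we see that \(c_\alpha\cap V_n^\theta\) equals \(H_k\) for \(n=n_k\) and is empty for \(n\notin E\). This proves \eqref{eq:split}, and (G) follows by \eqref{eq:lift}. Taking \(D=A_k\), we get
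\begin{equation}\label{eq:frozen}
        c_\alpha\cap A_k=S_k\cap A_k .
\end{equation}

Put \(J(q,\alpha+1)=\{m_k:q_k=q\}\) and \(I(\theta',\alpha+1)=\{m_k:\theta_k=\theta'\}\), adding \(E\) to the latter set when \(\theta'=\theta\). These sets are contained in their predecessors, and (A)--(D) are clear. Each member of \(\B_{\alpha+1}\) is a disjoint union of \(C\cap c_\alpha\) and \(C'\setminus(C'\cap c_\alpha)\) with \(C,C'\in\B_\alpha\). It is thus enough to check (E\('\)) and (F\('\)) for the sets \(C_j\cap c_\alpha\).

For \(k\geqslant j\), \eqref{eq:approx} and \eqref{eq:frozen} give \(C_j\cap c_\alpha\cap A_k\in\B_{\theta_k}\). For almost all \(n\in E\), both \(C_j\cap V_n^\theta\) and \(c_\alpha\cap V_n^\theta\) belong to \(\B_\theta\). This proves (E\('\)). Finally, if \(q_k=q\) and \(k\geqslant j\), the same two formulae show that \(\nu_{m_k}^q[C_j\cap c_\alpha]\) is within \(2^{-k}\) of \(\sum_{i\leqslant k}\mu_q(C_j\cap H_i)\). These sums converge as \(k\to\infty\), since the \(H_i\) are pairwise disjoint and \(\mu_q\) has bounded variation. This proves (F\('\)).
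\end{proof}

\section{The construction without prediction}\label{sec:construction}

Start from \(K_\omega=2^\omega\), and treat new labels and limit stages as in Section~\ref{sec:scheme}. It remains to say how Lemma~\ref{lem:step} is applied. Let \(\eta(\alpha)=p=(\theta,\gamma)\). Call \(\alpha\) a \emph{paired stage} if there are points \(x_n\neq y_n\) of \(K_\theta\) and a label \(q=(\theta,\gamma')\) with \(\gamma'\leqslant\alpha\) such that
\begin{equation}\label{eq:paired}
        \nu_n^p=\tfrac12(\delta_{y_n}-\delta_{x_n}),\qquad \nu_n^q=\delta_{x_n}\qquad(n\in\omega).
\end{equation}
If \(\alpha\) is not paired, apply the lemma with \(L=I(\theta,\alpha)\). If it is paired, fix such a label \(q\) and use the following rule.
\begin{quote}
\emph{Apply Lemma~\ref{lem:step} with \(L=J(q,\alpha)\cap N_0(q)\), and then replace \(J(q,\alpha+1)\) by \(E\cup\bigl(J(q,\alpha+1)\cap N_1(q)\bigr)\).}
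\end{quote}
The replacement preserves (A)--(D), as \(E\) is an infinite subset of \(J(q,\alpha)\cap N_0(q)\cap I(\theta,\alpha+1)\), and it does not affect (E\('\)) or (G). To check (F\('\)) for \(q\), note that \eqref{eq:split} and \eqref{eq:paired} give, in \(K_\theta\),
\begin{equation}\label{eq:points}
        x_n\notin c_\alpha\cap V_n^\theta,\qquad
        y_n\in c_\alpha\cap V_n^\theta\iff n\in E\qquad(n\in\omega).
\end{equation}
So, for \(C\in\B_\alpha\), we have \(\nu_n^q[C\cap c_\alpha]=0\) whenever this number is defined, while \(\nu_n^q[C]\) converges along all of \(J(q,\alpha)\). Hence (F\('\)) holds.

The recursion therefore produces a realisation of Talagrand's construction. Let \(T\) be its final compactum.

\begin{proposition}\label{prop:asymmetry}
Let \((O_n)\) be pairwise disjoint clopen subsets of \(T\), and let \(s_n,t_n\) be distinct points of \(O_n\). There is a clopen set \(c\subseteq T\) such that
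\[
        \{n:s_n\in C\}\neq\{n:t_n\in c\}\qquad\text{for every clopen }C\subseteq T.
\]
\end{proposition}

\begin{proof}
Choose \(\theta\) with \((V_n^\theta)=(O_n)\), so large that the projections \(x_n,y_n\in K_\theta\) of \(s_n,t_n\) are distinct for every \(n\). Both sequences in \eqref{eq:paired} satisfy \eqref{eq:admissible}, so both have labels. The label \(p\) of the first is scheduled cofinally often, and hence at some paired stage \(\alpha\). Let \(q\) and \(E\) be the objects used at that stage, and put \(c=c_\alpha\). By \eqref{eq:points}, \(\{n:t_n\in c\}=E\).

Suppose that \(\{n:s_n\in C\}=E\), where \(C\in\B_\beta\) and \(\alpha<\beta<\omega_1\). Since \(\delta_{s_n}\) is a lift of \(\nu_n^q\), \eqref{eq:lift} and (F\('\)) show that the indicator of \(E\) converges along \(J(q,\beta)\). But
\[
        J(q,\beta)\cap N_0(q)\subseteq^*J(q,\alpha+1)\cap N_0(q)=E,
\]
whereas \(J(q,\beta)\cap N_1(q)\) misses \(E\). Both intersections are infinite by (C), a contradiction.
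\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that there are \(s_n\in F\) such that the points \(t_n=f(s_n)\) are pairwise distinct and \(t_n\neq s_n\). The \(s_n\) are then pairwise distinct too. Let \((s,t)\) be a cluster point of the sequence \((s_n,t_n)\) in \(T^2\). After discarding finitely many terms, no \(s_n\) or \(t_n\) belongs to \(\{s,t\}\). Every clopen set containing \(s\) and \(t\) contains both \(s_n\) and \(t_n\) for infinitely many \(n\). We may therefore choose recursively \(n_0<n_1<\cdots\) and pairwise disjoint clopen sets \(O_k\subseteq T\setminus\{s,t\}\) with \(s_{n_k},t_{n_k}\in O_k\).

Let \(c\) be given by Proposition~\ref{prop:asymmetry} for this subsequence. The set \(f^{-1}[c]\) is clopen in the closed set \(F\), so by compactness it equals \(C\cap F\) for a clopen \(C\subseteq T\). Then \(s_{n_k}\in C\) exactly when \(t_{n_k}\in c\), contrary to the choice of \(c\).
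\end{proof}

This completes the proof of Theorem~\ref{thm:A} as well.

\section{Talagrand's Banach-space conclusions}\label{sec:banach}

In this section \(T\) comes from an arbitrary realisation. We use the classical subsequence splitting lemma: every bounded sequence in \(L_1\) of a finite measure has a subsequence which is the sum of a weakly convergent sequence and a disjointly supported one; see \cite[Section~5.2]{AlbiacKalton}.

\begin{lemma}\label{lem:measures}
Let \(\rho_n\) be norm-one measures on \(T\) carried by pairwise disjoint Borel sets \(B_n\). Then \((\rho_n)\) is not weak-star convergent. Moreover, for every \(\varepsilon>0\) it has two subsequences, with disjoint index sets, which have weak-star cluster points at norm distance at most \(4\varepsilon\) from each other.
\end{lemma}

\begin{proof}
We may assume that \(\varepsilon<1/24\). Let \(\tau\) be a weak-star cluster point of \((|\rho_n|)\). We choose increasing indices \(n_k\) and pairwise disjoint clopen sets \(O_k\) with
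\[
        \tau(O_k)<2^{-k-1}\varepsilon,\qquad |\rho_{n_k}|(O_k)>1-\varepsilon .
\]
At step \(k\), the clopen set \(O=\bigcup_{j<k}O_j\) has \(\tau(O)<\varepsilon\). Since \(\tau(B_n)\to0\), there are arbitrarily large \(n_k\) with \(|\rho_{n_k}|(O)<\varepsilon\) and \(\tau(B_{n_k})<2^{-k-1}\varepsilon\). Take for \(O_k\) a clopen subset of \(T\setminus O\) sufficiently close to \(B_{n_k}\setminus O\) in the measure \(\tau+|\rho_{n_k}|\).

Let \(\lambda_k\) be the normalised restriction of \(\rho_{n_k}\) to \(O_k\), so that \(\|\lambda_k-\rho_{n_k}\|<2\varepsilon\). Passing to a subsequence and changing all signs if necessary, assume that \(\|\lambda_k^+\|\geqslant1/2\). The numbers \(\|\lambda_k^\pm\|\) are the suprema of \(\pm\lambda_k(C)\) over clopen \(C\), and countably many sets \(C\) suffice for all \(k\). Choose \(\theta\) such that \(\B_\theta\) contains these sets and \((V_k^\theta)=(O_k)\). The projections of the \(\lambda_k\) to \(K_\theta\) then satisfy \eqref{eq:admissible}, so they have a label \(p\), and the projections to later stages are lifts.

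By (G), there is a clopen \(c\) with \(\lambda_k(c)\geqslant1/6\) infinitely often and \(\lambda_k(c)=0\) infinitely often. As \(4\varepsilon<1/6\), the sequence \((\rho_{n_k}(c))\) diverges. By (C) and (D), for \(e=0,1\) there is a free ultrafilter containing \(N_e(p)\) and all the sets \(J(p,\alpha)\). By (F), the weak-star limits of \((\lambda_k)\) along these two ultrafilters agree on every clopen set, so they are equal. The corresponding limits of \((\rho_{n_k})\) are at most \(4\varepsilon\) apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let \((\mu_n)\) be a bounded sequence in \(C(T)^*\) with no weakly convergent subsequence. Apply the splitting lemma in \(L_1(\sum_n2^{-n}|\mu_n|)\). Along a subsequence, the norms of the disjointly supported parts tend to some \(r\), necessarily positive. Absorbing a norm-null error into the weakly convergent part, we may write this subsequence as
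\[
        \mu_n=w_n+r\rho_n,
\]
with \((w_n)\) weakly convergent and \((\rho_n)\) as in Lemma~\ref{lem:measures}. So \((\mu_n)\) is not weak-star convergent. Thus every subsequence of a weak-star convergent sequence has a further subsequence converging weakly, necessarily to the same limit. Hence \(C(T)\) is Grothendieck.

Suppose now that the \(\mu_n\) are the images of the integers under an embedding of \(\beta\omega\) into the dual ball. No subsequence converges, so we may again assume that \(\mu_n=w_n+r\rho_n\). Partition \(\omega\) into infinite sets \(L_j\), \(j\geqslant1\), and apply Lemma~\ref{lem:measures} on \(L_j\) with \(\varepsilon=1/j\). Taking unions over \(j\), we obtain disjoint sets \(P_0,P_1\subseteq\omega\) such that the weak-star closures \(M_e\) of \(\{\mu_n:n\in P_e\}\) are at norm distance zero. The set \(M_0-M_1\) is weak-star compact, hence norm closed, so \(M_0\) meets \(M_1\). This is impossible, as disjoint sets of integers have disjoint closures in \(\beta\omega\).

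Finally, the Dirac measures form a copy of \(T\) in the dual ball, and a sequence of distinct Dirac measures never converges weakly. Hence \(T\) is an Efimov space.
\end{proof}

\section{Comments and open questions}

The argument works for any schedule and any enumerations as in Section~\ref{sec:scheme}. The map \(f\) never enters the recursion, and it need not factor through any of the stages used. Only countably many pairs \((s_n,f(s_n))\) are projected, which is why CH suffices. Theorem~\ref{thm:C} also settles the part of \cite[Problem~8.3]{KK2026} concerning embeddings: every continuous map between disjoint closed subspaces of \(T\) has finite range.

The rule at paired stages is a real restriction on the choices made, so we do not decide whether some other realisation has 2DCP \cite[Problem~8.1]{KK2026}. Nor does the failure of 2DCP exclude metrisable quotients of \(C_{\ptop}(T)\). In view of the diamond example in \cite{KK2026b}, we ask the following.

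\begin{problem}
Under CH, is there a realisation of Talagrand's construction for which \(C_{\ptop}(T)\) has no infinite-dimensional metrisable quotient?
\end{problem}

\end{document}
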